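\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}

\title{The Sharp Covering Radius of Lattice Points on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E25, 11P21, 11P55, 11L05}

\begin{document}

\begin{abstract}
For $d\ge5$, let $\rho_d(N)$ be the greatest distance from a real solution of $x_1^2+\cdots+x_d^2=N$ to the nearest integer solution. Sardari proved that $\rho_d(N)=N^{1/4+o(1)}$. We determine the order of magnitude and the best constant: the upper limit of $\rho_d(N)/N^{1/4}$ is $\sqrt2$ for every $d\ge5$. For $d\ge6$ we also obtain an explicit asymptotic formula for $\rho_d(N)$, and show that the limit points of $\rho_d(N)/N^{1/4}$ fill the interval $[1/2,\sqrt2]$. The case $d=5$ lies exactly at the limit of Kloosterman's method, and is reached through a logarithmic saving in an average of Sali\'e sums.
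\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large a cap on a sphere can be if it contains no lattice point. Fix an integer $d\ge5$. For $N\in\mathbb N$, put
\[ \Sp=\{\bx\in\R^d:|\bx|^2=N\},\qquad E_N=\Sp\cap\Z^d, \]
and define the covering radius
\[ \rho_d(N)=\max_{\bz\in\Sp}\dist(\bz,E_N). \]
The set $N^{-1/2}E_N$ becomes equidistributed on the unit sphere (see Pommerenke \cite{Pom}), so $\rho_d(N)=o(N^{1/2})$. The true size of the covering radius is a finer question, discussed in various dimensions by Bourgain, Rudnick and Sarnak \cite{BRS} and by Sarnak \cite{Sarnak}. The strongest earlier result known to us is due to Sardari \cite{Sardari}, who proved that $\rho_d(N)\ll_\eta N^{1/4+\eta}$ for all $\eta>0$, and that the exponent $1/4$ cannot be lowered. This leaves open the order of magnitude of $\rho_d(N)$, and with it the value of the best constant. Our first two theorems settle both questions.

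\begin{theorem}\label{thm:pos}
Let $d\ge5$ and $c>\sqrt2$. Then $\rho_d(N)\le cN^{1/4}$ for all sufficiently large $N$.
\end{theorem}

For example, take $N=q^2$. For every large $q$, each point of the unit sphere in $\R^d$ is then within $cq^{-1/2}$ of a rational point of that sphere with denominator dividing $q$. The constant in Theorem \ref{thm:pos} cannot be reduced, and the order $N^{1/4}$ is correct for every $N$.

\begin{theorem}\label{thm:neg}
Let $d\ge5$. Then $\rho_d(N)\ge\frac12N^{1/4}$ for all $N$. If $c<\sqrt2$, then $\rho_d(N)>cN^{1/4}$ for a set of $N$ of positive lower density.
\end{theorem}

When $d\ge6$ we can describe how $\rho_d(N)$ moves between these two bounds. For a primitive vector $\bu\in\Z^d$, let $\kappa=\kappa(\bu)$ be $2$ if all coordinates of $\bu$ are odd, and $1$ otherwise. Put
\[ g(t)=\max\Big\{\sqrt t,\ \frac{\sqrt{1+t}-\sqrt t}2\Big\},\qquad t_\bu=\Big\{\frac{|\bu|\sqrt N-N}{\kappa}\Big\}, \]
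where the second pair of braces denotes the fractional part, and define
\[ \phi_\bu(N)=\Big(\frac{2\kappa}{|\bu|}\Big)^{1/2}g(t_\bu),\qquad \Phi_d(N)=\max_{\substack{\bu\text{ primitive}\\ |\bu|<16}}\phi_\bu(N). \]
Only $|\bu|^2$ and $\kappa$ matter here, so $\Phi_d$ is the maximum of fewer than $300$ elementary functions.

\begin{theorem}\label{thm:exact}
Let $d\ge6$. There is a constant $C=C(d)$ such that
\[ \rho_d(N)\sim\Phi_d(N)N^{1/4} \]
as $N\to\infty$ outside the set
\[ \mathcal E=\{N:\ 0\le nN-m^2\le C\ \text{ for some integers $m$ and $1\le n<256$}\}. \]
As $N$ runs over all positive integers, the set of limit points of $\rho_d(N)/N^{1/4}$ is exactly $[1/2,\sqrt2]$.
\end{theorem}

The set $\mathcal E$ has $O(X^{1/2})$ elements up to $X$. A small modification of the formula covers these integers too, as we explain at the end of Section \ref{sec:end}.

The mean spacing of $E_N$ is about $N^{1/(2d-2)}$, so holes of size $N^{1/4}$ need an explanation. They come from a linear equation. A cap of radius $N^{1/4}$ has bounded depth. If it faces in the direction of a short integer vector $\bu$, then the integer $\bx\cdot\bu$ takes only boundedly many values on it, and the lattice points in the cap lie on a few concentric layers. For the direction $(1,\dots,1)$ this obstruction goes back to Wright \cite{Wright}. Daemen \cite{Daemen} adjoined the linear equation in order to solve Waring's problem with almost equal summands at this scale, and Bhargava \cite{Bhargava} used the same device to find a sharp constant for non-integer exponents. We use it for all $\bu$ at once. The main task is to prove, uniformly in the centre of the cap, that there are no other holes.

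For this we use the delta method of Duke, Friedlander and Iwaniec \cite{DFI} and Heath-Brown \cite{HB}, as Sardari does. We isolate at most one line of frequencies, whose total contribution reproduces the layers, and we estimate all the others. When $d\ge6$, the usual bounds for Kloosterman and Sali\'e sums suffice for the latter step. When $d=5$ they give an error at least as large as the main term. We recover a power of $\log N$ by averaging the absolute values of Sali\'e sums along short progressions of frequencies. The principle of gaining a constant factor at each small prime is due to Hooley \cite{Hoo1,Hoo2}.

Two questions are not answered here. We do not give an analogue of Theorem \ref{thm:exact} for $d=5$, where some layers are sparse or empty for $2$-adic reasons. We also say nothing about $d=4$, where even the exponent $1/4$ (for odd $N$) is conjectural; see Browning, Kumaraswamy and Steiner \cite{BKS}.

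Throughout, $Y=N^{1/4}$, so that $\Sp$ has radius $Y^2$, and $F(\bx)=|\bx|^2-N$. We write $e(t)=e^{2\pi it}$, the letter $p$ denotes a prime, and $\sum^*$ is a sum over reduced residues. Implied constants may depend on $d$, on a parameter $\eps$ and on an arbitrarily large exponent $A$. They are uniform in all points and vectors. Theorem \ref{thm:neg} is proved in Section \ref{sec:neg}. Section \ref{sec:prelim} states the main counting result and sets up the delta method. The minor frequencies are treated in Section \ref{sec:min} and the major frequencies in Section \ref{sec:maj}. Theorems \ref{thm:pos} and \ref{thm:exact} are deduced in Section \ref{sec:end}.

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

Let $\bu\in\Z^d$ be primitive, and write $n=|\bu|^2$. The \emph{pole} of $\bu$ is the point $\bz_\bu=Y^2\bu/|\bu|$ of $\Sp$. Its \emph{layers} are the sets
\[ \mathcal L(\bu,m)=\{\bx\in\Sp:\bx\cdot\bu=m\}\qquad(m\in\Z). \]
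For $m\le|\bu|Y^2$, define $s_m\ge0$ by
\begin{equation}\label{eq:sm}
s_m^2=2(|\bu|Y^2-m)/|\bu|.
\end{equation}
Every point of $\mathcal L(\bu,m)$ is at distance exactly $s_mY$ from the pole. Put $D_m=nN-m^2$. If $D_m\ge0$, then the layer is a sphere of radius $r_mY$, where
\begin{equation}\label{eq:rm}
r_m^2=\frac{D_m}{nY^2}=s_m^2\Big(1-\frac{s_m^2}{4Y^2}\Big).
\end{equation}

Call $m$ \emph{admissible} if $m\equiv N\pmod\kappa$. When all coordinates of $\bu$ are odd we have $\bx\cdot\bu\equiv|\bx|^2\pmod2$. Hence only admissible layers can meet $E_N$. The numbers $s_m$ with $m$ admissible are
\[ (2\kappa/|\bu|)^{1/2}\sqrt{t_\bu+j}\qquad(j=0,1,2,\dots). \]
The gaps in this sequence decrease, and therefore
\begin{equation}\label{eq:gap}
\max_{s\ge0}\ \min_{m\text{ admissible}}|s-s_m|=\phi_\bu(N).
\end{equation}

\begin{lemma}\label{lem:lower}
For $d\ge5$ and all $N$, one has $\rho_d(N)\ge\Phi_d(N)Y$.
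\end{lemma}

\begin{proof}
The maximum in \eqref{eq:gap} is attained either at $s=0$ or midway between the first two terms of the sequence. Since $\kappa\le|\bu|$, this value satisfies $s\le2$, so there is $\bz\in\Sp$ with $|\bz-\bz_\bu|=sY$. Any $\bx\in E_N$ lies on an admissible layer $\mathcal L(\bu,m)$. The triangle inequality gives $|\bx-\bz|\ge|s-s_m|Y\ge\phi_\bu(N)Y$.
\end{proof}

The first expression in the definition of $g$ increases, the second decreases, and they agree at $t=1/8$. Thus
\begin{equation}\label{eq:g}
g(t)\ge8^{-1/2}\quad(t\ge0),\qquad g(t)=\sqrt t\quad(t\ge1/8),\qquad g(t)\le1\quad(t\le1).
\end{equation}
Taking $\bu=(1,0,\dots,0)$, we find that $\Phi_d(N)\ge1/2$ and $\Phi_d(N)^2\ge2\{\sqrt N\}$. Since $\sqrt N$ is equidistributed modulo $1$, Theorem \ref{thm:neg} follows.

\section{Proof of Theorem \ref{thm:pos}: Preliminaries and the Delta Method}\label{sec:prelim}

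We first specify the layers on which we shall find points. Let $a(\bu)$ be the number of odd coordinates of $\bu$. An admissible integer $m$ is called \emph{regular} if it also satisfies
\[ m\not\equiv N\ (\mathrm{mod}\ 2)\ \text{ when }d=5,\ a(\bu)=1,\qquad m\text{ is odd when }d=5,\ a(\bu)=4. \]
The regular integers form a residue class to a modulus $k(\bu)\in\{1,2\}$. For $d\ge6$, regular means the same as admissible.

Fix $0<\eps<1/10$, put $\delta=1/(20d)$, and let $N$ be large in terms of $d$ and $\eps$. Given $\bz\in\Sp$, write $\xi=\bz/Y^2$. Let $\bc^\perp$ denote the component of a vector $\bc$ orthogonal to $\xi$, and define the norm
\[ \|\bc\|=\|\bc\|_\bz=\max\{|\bc|,\,Y|\bc^\perp|\}. \]
Fix a smooth even function $w:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Introduce coordinates $\bx=\bz+Y\by+t\xi$ with $\by\perp\xi$, in which
\begin{equation}\label{eq:F}
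F(\bx)=Y^2(|\by|^2+2t)+t^2,
\end{equation}
and put $W(\bx)=w(|\by|/\eps)\,w(t/\eps^2)$. On the support of $W$ we have
\begin{equation}\label{eq:supp}
|\bx-\bz|\le2\eps Y,\qquad|F(\bx)|\le4\eps^2Y^2,\qquad|(\bx-\bz)\cdot\bc|\le2\eps\|\bc\|\quad(\bc\in\R^d).
\end{equation}
On $\Sp$ we have $t=-|\bx-\bz|^2/(2Y^2)$, so
\begin{equation}\label{eq:one}
W(\bx)=1\quad\text{if $\bx\in\Sp$ and $|\bx-\bz|\le\eps Y/2$.}
\end{equation}

The following result is the analytic core of the paper. Its proof is completed in Section \ref{sec:maj}.

\begin{proposition}\label{prop:count}
Let $d\ge5$ and $\bz\in\Sp$. Suppose that one of the following holds.
\begin{enumerate}
\item[(I)] Every non-zero $\bc\in\Z^d$ has $\|\bc\|>Y^\delta$.
\item[(II)] There is a primitive $\bu$ with $\|\bu\|\le4Y^\delta$, and $\bz\in\mathcal L(\bu,m_0)$ for a regular integer $m_0>0$ with $r_{m_0}\ge5\eps$.
\end{enumerate}
Then
\[ \sum_{\bx\in E_N}W(\bx)\gg\frac{Y^{d-3}}{\log\log Y}. \]
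\end{proposition}

We need a form of the delta method in which nothing is lost, not even a logarithm.

\begin{lemma}\label{lem:delta}
There are functions $P_r$ $(0<r\le1)$ and a number $C_Y=1+O(Y^{-1})$ such that, for all $l\in\Z$,
\[ \mathbf 1_{l=0}=\frac{C_Y}{Y^2}\sum_{q\le Y}\ \sideset{}{^*}\sum_{a\bmod q}e(al/q)\int_\R P_{q/Y}(b)\,e(bl/Y^2)\dd b. \]
One has $P_r(b)\ll(1+r|b|)^{-A}$ for all $b$, and $P_r(b)=1+O(r)$ when $r|b|\le1/2$.
\end{lemma}

\begin{proof}
By Theorem 1 of \cite{HB} and its proof, the identity holds with the integral replaced by $h(q/Y,l/Y^2)$ and with $q$ unrestricted. Here
\[ h(r,y)=\sum_{j\ge1}\frac1{rj}\Big(\omega(rj)-\omega\Big(\frac{|y|}{rj}\Big)\Big), \]
where $\omega$ is smooth, is supported in $[1/2,1]$ and has integral $1$. We may insert the factor $\psi(l/Y^2)$, where $\psi(y)=w(2y)$, and then the terms with $q>Y$ vanish. Define $P_r(b)=\int\psi(y)h(r,y)e(-by)\dd y$. Lemma 5 of \cite{HB} gives
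\[ \partial_y^{\,i}h(r,y)\ll_i r^{-1-i}\big(r^2+\min\{1,(r/|y|)^2\}\big). \]
The $i$th derivative of $\psi h$ therefore has $L^1$ norm $O_i(r^{-i})$, and the first estimate follows.

For the second, put $f(y)=\psi(y)e(-by)$ and $\gamma(s)=\int\omega(|t|)f(st)\dd t$, so that
\[ P_r(b)=\widehat f(0)\sum_{j\ge1}\frac{\omega(rj)}{rj}-\sum_{j\ge1}\gamma(rj). \]
The function $\gamma$ is smooth, even and compactly supported, and $\gamma(0)=2$. Apply Poisson summation to both sums. The two zero frequencies cancel, leaving
\[ P_r(b)=1+O(r)-\frac1{2r}\sum_{j\ne0}\int\frac{\omega(|t|)}{|t|}\,\widehat\psi\Big(b+\frac j{rt}\Big)\dd t. \]
If $r|b|\le1/2$, the argument of $\widehat\psi$ has absolute value at least $|j|/(2r)$, and the last term is $O(r)$.
\end{proof}

Apply the lemma with $l=F(\bx)$, multiply by $W(\bx)$ and sum over $\bx\in\Z^d$. The range $|b|>Y^2$ contributes $O(1)$, by the decay of $P_r$. Poisson summation in residue classes modulo $q$ then gives
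\begin{equation}\label{eq:poisson}
\sum_{\bx\in E_N}W(\bx)=C_Y\sum_{\bc\in\Z^d}U(\bc)+O(1),
\end{equation}
where
\begin{align*}
U(\bc)&=Y^{-2}\sum_{q\le Y}q^{-d}S_q(\bc)\int_{-Y^2}^{Y^2}P_{q/Y}(b)\,I(b,\bc/q)\dd b,\\
S_q(\bc)&=\sideset{}{^*}\sum_{a\bmod q}\ \sum_{\bx\bmod q}e\Big(\frac{aF(\bx)+\bc\cdot\bx}q\Big),\\
I(b,\eta)&=\int_{\R^d}W(\bx)\,e\big(bF(\bx)/Y^2-\eta\cdot\bx\big)\dd\bx.
\end{align*}
The set $\mathfrak M$ of \emph{major frequencies} is $\{\mathbf 0\}$ in case (I) and $\Z\bu$ in case (II). The set of \emph{minor frequencies} is $\mathfrak m=\Z^d\setminus\mathfrak M$.

\section{Minor Frequency Bounds}\label{sec:min}

\subsection{Integrals and lattice point counts}
We shall use the inequality
\begin{equation}\label{eq:disp}
\Big|\int_{\R^{d-1}}f(\by)\,e(b|\by|^2-\beta\cdot\by)\dd\by\Big|\le|2b|^{-(d-1)/2}\,\|\widehat f\|_{L^1},
\end{equation}
which holds for smooth compactly supported $f$ by the formula for the Fourier transform of a Gaussian.

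\begin{lemma}\label{lem:int}
Let $q\le Y$ and $H=\max\{q,\|\bc\|\}$. Then
\[ \int_{-Y^2}^{Y^2}|P_{q/Y}(b)I(b,\bc/q)|\dd b\ll Y^{d-1}(q/H)^{(d-1)/2}(1+H/Y)^{-A}. \]
\end{lemma}

\begin{proof}
Put $B=1+|b|$ and
\[ \Theta_1=1+\frac{Y|\bc^\perp|}{qB},\qquad\Theta_2=1+\Big|\frac{\bc\cdot\xi}q-2b\Big|. \]
By \eqref{eq:F}, the quantity $|I(b,\bc/q)|$ is $Y^{d-1}$ times the absolute value of
\[ \int w(|\by|/\eps)\,e\Big(b|\by|^2-\frac{Y\bc^\perp\cdot\by}q\Big)\dd\by\ \int w(t/\eps^2)\,e\Big(\frac{bt^2}{Y^2}\Big)e\Big(\Big(2b-\frac{\bc\cdot\xi}q\Big)t\Big)\dd t. \]
The first integral is $O(B^{-(d-1)/2}\Theta_1^{-A})$. This follows from \eqref{eq:disp} and the trivial bound if $\Theta_1\le5$, and from repeated integration by parts otherwise. The second integral is $O(\Theta_2^{-A})$, because $e(bt^2/Y^2)$ has bounded derivatives on the range of integration.

The definitions give $H\ll qB\Theta_1\Theta_2$. Since $q\le Y$, it follows that
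\[ B^{-1}\ll\Theta_1\Theta_2\,q/H,\qquad1+H/Y\ll\Theta_1\Theta_2(1+q|b|/Y). \]
By Lemma \ref{lem:delta}, the integrand in the statement is therefore $O(\Theta_2^{-2})$ times the claimed bound. It remains to note that $\int\Theta_2^{-2}\dd b\ll1$.
\end{proof}

Write $K_q(\bc)=q^{-(d+1)/2}|S_q(\bc)|$ and $\mathfrak m(H)=\{\bc\in\mathfrak m:\|\bc\|\le H\}$. Lemma \ref{lem:int} shows that
\begin{equation}\label{eq:dyadic}
\sum_{\bc\in\mathfrak m}|U(\bc)|\ll Y^{d-3}\sum_H\frac{H^{-(d-1)/2}}{(1+H/Y)^{A}}\sum_{\bc\in\mathfrak m(H)}\ \sum_{q\le\min\{H,Y\}}K_q(\bc),
\end{equation}
where $H$ runs over $1,2,4,\dots$.

\begin{lemma}\label{lem:lattice}
One has $\#\mathfrak m(H)\ll H(Y^{-\delta}+H/Y)(1+H/Y)^d$.
\end{lemma}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $\Z^d$ for $\|\cdot\|$. If $\bc_1,\dots,\bc_j\in\Z^d$ are linearly independent, then resolving them along $\xi$ gives
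\[ 1\le|\bc_1\wedge\dots\wedge\bc_j|\le(j+1)Y^{1-j}\|\bc_1\|\cdots\|\bc_j\|. \]
Hence $\lambda_1\cdots\lambda_j\gg Y^{j-1}$. The number of integer vectors of norm at most $H$ is $O(\prod_j(1+H/\lambda_j))$ (see \cite{BHW}), and so
\[ \#\mathfrak m(H)\ll1+H/\lambda_1+(H^2/Y)(1+H/Y)^{d-2}. \]
We may assume that $\mathfrak m(H)$ is not empty. In case (I) we then have $1\le H/\lambda_1\le HY^{-\delta}$. In case (II), the inequality above with $j=2$ shows that every $\bc\in\mathfrak m$ has $\|\bc\|\ge Y^{1-\delta}/12>\|\bu\|$. Thus $H\ge\lambda_2$, and $1\le H/\lambda_1\le H^2/(\lambda_1\lambda_2)\ll H^2/Y$.
\end{proof}

\subsection{Complete sums}
By the Chinese remainder theorem,
\begin{equation}\label{eq:mult}
K_q(\bc)=\prod_{p^l\|q}K_{p^l}(\nu_p\bc),
\end{equation}
where $\nu_p$ is the inverse of $q/p^l$ modulo $p^l$. When $q$ is a power of an odd prime, evaluation of the Gauss sums gives
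\[ K_q(\bc)=q^{-1/2}\Big|\ \sideset{}{^*}\sum_{a\bmod q}\Big(\frac aq\Big)^de\Big(-\frac{aN+\overline{4a}\,|\bc|^2}q\Big)\Big|. \]
The standard estimates for Kloosterman and Sali\'e sums \cite[Chapters 11 and 12]{IK} show that this is at most $2(N,q)^{1/2}$. When $q$ is a power of $2$, each Gauss sum is at most $\sqrt{2q}$ in absolute value, so $K_q(\bc)\le2^{d/2}q^{1/2}$. Together with the divisor bound, these estimates give
\begin{equation}\label{eq:weil}
\sum_{q\le X}K_q(\bc)\ll XY^{o(1)}\qquad(X\le Y).
\end{equation}
If $d=5$ and $p$ is odd, then $K_p(\bc)\le2$. Indeed, for $p\mid N$ the sum over $a$ is a Gauss sum or zero. For $p\nmid N$, Sali\'e's formula \cite[Lemma 12.4]{IK} gives
\begin{equation}\label{eq:salie}
K_p(\bc)=\Big|\sum_{y^2\equiv N|\bc|^2\ (p)}e(y/p)\Big|=\sum_{y^2\equiv N|\bc|^2\ (p)}|\cos(2\pi y/p)|.
\end{equation}

For $d=5$ we have to replace the factor $Y^{o(1)}$ in \eqref{eq:weil} by a quantity tending to zero. This is possible on average.

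\begin{lemma}\label{lem:salie}
Let $d=5$, $Y^{1/2}\le X\le Y$ and $J=\lfloor Y^{1/10}\rfloor$. If $\bc,\bv\in\Z^5$ are linearly independent and have length at most $Y^2$, then
\[ \frac1J\sum_{j=1}^J\ \sum_{q\le X}K_q(\bc+j\bv)\ll X(\log Y)^{-1/20}. \]
\end{lemma}

\begin{proof}
Put $M=2N|\bv|^2(|\bc|^2|\bv|^2-(\bc\cdot\bv)^2)$, a positive integer of size $Y^{O(1)}$. Suppose that $p\nmid M\nu$. Then $\nu^2N|\bc+j\bv|^2$ is a quadratic polynomial in $j$ with non-zero discriminant modulo $p$. The congruence $y^2\equiv\nu^2N|\bc+j\bv|^2$ therefore has at most $p+1$ solutions $(j,y)$, and each $y$ occurs in at most two of them. By \eqref{eq:salie}, the sum of $K_p(\nu(\bc+j\bv))$ over $j$ modulo $p$ is at most twice the sum of the $(p+1)/2$ largest values of $|\cos(2\pi y/p)|$. Hence
\begin{equation}\label{eq:mean}
\frac1p\sum_{j\bmod p}K_p(\nu(\bc+j\bv))\le\frac{2\sqrt2}\pi+O\Big(\frac1p\Big)\le0.91,
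\end{equation}
provided that $p$ exceeds an absolute constant $p_0$.

Let $Z=Y^{1/(\log\log Y)^2}$, and call $p$ good if $p_0<p\le Z$ and $p\nmid M$. Let $f$ be the multiplicative function with $f(2^l)=2^{(5+l)/2}$ and, for odd $p$,
\[ f(p)=2,\qquad f(p^l)=2(N,p^l)^{1/2}\quad(l\ge2). \]
Thus $K_q\le f(q)$. Let $f_1$ and $f_2$ be the multiplicative functions that agree with $f$ at all prime powers, except that $f_1(p)=0.91$ and $f_2(p)=6$ when $p$ is good.

Given $q$, let $q_1$ be the product of the good primes that divide $q$ exactly once. If $q_1\le J$, then the average over $1\le j\le J$ of a non-negative function of period $q_1$ is at most twice its mean. By \eqref{eq:mult}, \eqref{eq:mean} and the Chinese remainder theorem, the average of $K_q(\bc+j\bv)$ is then at most $2f_1(q)$. If $q_1>J$, we use instead
\[ f(q)\le f(q)(q_1/J)^{1/\log Z}\le J^{-1/\log Z}f_2(q). \]
The expression in the lemma is thus at most
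\begin{equation}\label{eq:f12}
2\sum_{q\le X}f_1(q)+J^{-1/\log Z}\sum_{q\le X}f_2(q).
\end{equation}

We now apply Theorem 01 of \cite{HT}. It states that if $f_*\ge0$ is multiplicative, with $\sum_{p\le y}f_*(p)\log p\le B_1y$ for all $y$ and $\sum_p\sum_{l\ge2}f_*(p^l)p^{-l}\log p^l\le B_2$, then
\[ \sum_{q\le X}f_*(q)\le(B_1+B_2+1)\frac X{\log X}\sum_{q\le X}\frac{f_*(q)}q. \]
For both $f_1$ and $f_2$ we may take $B_1\ll1$ and $B_2\ll1+\sum_{p\mid N}p^{-1}\log p\ll\log\log Y$. Each Euler factor of the last sum is $1+O(1/p)$. For $f_1$, the factor at a good prime is $1+0.91/p+O(1/p^2)$. The sum of $1/p$ over the primes $p\le Y$ that are not good is $O(\log\log\log Y)$. Consequently
\[ \sum_{q\le X}f_1(q)\ll X(\log Y)^{-0.09}(\log\log Y)^{O(1)},\qquad\sum_{q\le X}f_2(q)\ll X(\log Y)^{O(1)}. \]
Since $J^{-1/\log Z}\ll\exp(-(\log\log Y)^2/10)$, the lemma follows from \eqref{eq:f12}.
\end{proof}

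\subsection{The sum over the minor frequencies}

\begin{lemma}\label{lem:minor}
In both cases of Proposition \ref{prop:count},
\[ \sum_{\bc\in\mathfrak m}|U(\bc)|\ll Y^{d-3}(\log Y)^{-1/20}. \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice} and \eqref{eq:weil}, the term indexed by $H$ in the sum \eqref{eq:dyadic} is
\[ \ll Y^{o(1)}H^{(5-d)/2}(Y^{-\delta}+H/Y)(1+H/Y)^{-2}. \]
If $d\ge6$, these terms add up to $O(Y^{-\delta+o(1)})$. If $d=5$, the same is true of the terms with $H\le Y^{1-\delta}$ or $H\ge Y^{1+\delta}$.

Suppose then that $d=5$ and $Y^{1-\delta}<H<Y^{1+\delta}$, and put $X=\min\{H,Y\}$. Let $\bv$ be a non-zero integer vector of least norm. The unit ball of $\|\cdot\|$ has volume $\gg Y^{-4}$, so Minkowski's theorem gives $\|\bv\|\ll Y^{4/5}$. Hence $J\|\bv\|\le H$.

Multiples of $\bv$ belong to $\mathfrak m$ only in case (I), since $\bv=\pm\bu$ in case (II). At most $2HY^{-\delta}$ of them lie in $\mathfrak m(H)$. By \eqref{eq:weil}, they contribute $O(Y^{-\delta+o(1)})$ to the sum over $H$.

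Every other element of $\mathfrak m(H)$ can be written, for each $1\le j\le J$, as $\bc+j\bv$ with $\bc\in\mathfrak m(2H)\setminus\Z\bv$. Since $\bv$ is primitive, such a vector $\bc$ is linearly independent of $\bv$. Averaging over $j$ and applying Lemma \ref{lem:salie}, we obtain
\[ \sum_{\bc\in\mathfrak m(H)\setminus\Z\bv}\ \sum_{q\le X}K_q(\bc)\ll\#\mathfrak m(2H)\,H(\log Y)^{-1/20}. \]
By Lemma \ref{lem:lattice}, the resulting contribution to the sum over $H$ is
\[ \ll(\log Y)^{-1/20}\sum_H(Y^{-\delta}+H/Y)(1+H/Y)^{-2}\ll(\log Y)^{-1/20}.\qedhere \]
\end{proof}

\section{Major Frequencies}\label{sec:maj}

In view of \eqref{eq:poisson} and Lemma \ref{lem:minor}, Proposition \ref{prop:count} will follow once we show that
\begin{equation}\label{eq:goal}
\sum_{\bc\in\mathfrak M}U(\bc)\gg Y^{d-3}/\log\log Y.
\end{equation}
The next lemma removes the weight $P_{q/Y}$.

\begin{lemma}\label{lem:complete}
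If $\sum_{q\ge1}|T(q)|q^{1/3}\le C_1$ and $|G(b)|\le C_2(1+|b|)^{-2}$, then
\[ \sum_{q\le Y}T(q)\int_{-Y^2}^{Y^2}P_{q/Y}(b)G(b)\dd b=\sum_{q\ge1}T(q)\int_\R G(b)\dd b+O(C_1C_2Y^{-1/6}). \]
\end{lemma}

\begin{proof}
When $q\le Y^{1/2}$ and $|b|\le Y^{1/3}$, Lemma \ref{lem:delta} gives $P_{q/Y}(b)=1+O(Y^{-1/2})$. As $P_r$ is bounded, the remaining ranges contribute $O(C_1C_2Y^{-1/6})$ to either side.
\end{proof}

In case (I), take $T(q)=q^{-d}S_q(\mathbf 0)\ll q^{-3/2}$ and $G(b)=I(b,\mathbf 0)\ll Y^{d-1}(1+|b|)^{-2}$. Then $\sum T(q)$ is the singular series for sums of $d\ge5$ squares, which is $\gg1$ by \cite[Chapter 4]{Vaughan}. Fourier inversion and \eqref{eq:one} give
\[ \int_\R G(b)\dd b=\frac12\int_\Sp W\dd\sigma\gg Y^{d-1}, \]
where $\dd\sigma$ denotes surface measure. Thus $U(\mathbf 0)\gg Y^{d-3}$, which proves \eqref{eq:goal} in this case.

For the rest of the section we are in case (II). Put
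\begin{align*}
T_m(q)&=q^{1-d}\sideset{}{^*}\sum_{a\bmod q}\ \sum_{\substack{\bx\bmod q\\ \bx\cdot\bu\equiv m\ (q)}}e(aF(\bx)/q),\\
G_m(b)&=\frac1{|\bu|}\int_{\bx\cdot\bu=m}W(\bx)\,e(bF(\bx)/Y^2)\dd\sigma(\bx).
\end{align*}
We have $q^{-d}S_q(j\bu)=q^{-1}\sum_{m\bmod q}T_m(q)e(jm/q)$. As a function of the real variable $m$, the integral $G_m(b)$ has Fourier transform $\tau\mapsto I(b,\tau\bu)$. Poisson summation in $m$ therefore yields
\begin{equation}\label{eq:layers}
\sum_{j\in\Z}U(j\bu)=Y^{-2}\sum_{m\in\Z}\ \sum_{q\le Y}T_m(q)\int_{-Y^2}^{Y^2}P_{q/Y}(b)G_m(b)\dd b.
\end{equation}
The term indexed by $m$ corresponds to the pair of equations $|\bx|^2=N$, $\bx\cdot\bu=m$.

\begin{lemma}\label{lem:series}
Suppose that $D_m>0$. Then $\sum_q|T_m(q)|q^{1/3}\ll|\bu|Y^{o(1)}$. The sum $\mathfrak S_m=\sum_qT_m(q)$ is non-negative, and $\mathfrak S_m\gg1/\log\log Y$ if $m$ is regular.
\end{lemma}

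\begin{proof}
Since $\bu$ is primitive, the lattice $\Lambda=\Z^d\cap\bu^\perp$ has a Gram matrix $\Gamma$ of determinant $n$. The inner sum in $T_m(q)$ is a Gauss sum over a coset of $\Lambda/q\Lambda$. Its squared modulus is at most $q^{d-1}$ times the number of solutions of $2\Gamma\by\equiv\mathbf 0\pmod q$, hence at most $(2q)^{d-1}n$. Thus
\begin{equation}\label{eq:T1}
T_m(q)\ll|\bu|\,q^{(3-d)/2}.
\end{equation}
If $(q,2n)=1$, we can write $\bx\equiv m\overline n\bu+\by$ with $\by\in\Lambda/q\Lambda$, and then $F(\bx)\equiv|\by|^2-\overline nD_m$. The sum of $e(a|\by|^2/q)$ has modulus $q^{(d-1)/2}$. When $d=5$ it is independent of $a$, because $\Lambda$ has even rank, and the sum over $a$ is a Ramanujan sum. So for $(q,2n)=1$ we have
\begin{equation}\label{eq:T2}
|T_m(q)|\le q^{-3/2}\quad(d\ge6),\qquad|T_m(q)|\le q^{-2}(q,D_m)\quad(d=5).
\end{equation}
For $d\ge6$ the first assertion follows from \eqref{eq:T1}. For $d=5$, the multiplicativity of $T_m$ gives
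\[ \sum_q|T_m(q)|q^{1/3}\ll|\bu|\sum_{q_1\mid(2n)^\infty}q_1^{-2/3}\sum_{q_2\ge1}(q_2,D_m)q_2^{-5/3}\ll|\bu|Y^{o(1)}. \]

It follows that $\mathfrak S_m=\prod_p\sigma_p$, where
\[ \sigma_p=\sum_{l\ge0}T_m(p^l)=\lim_{l\to\infty}p^l\mu_p\{\bx:p^l\mid F(\bx)\}\ge0, \]
and $\mu_p$ is the Haar probability measure on $\{\bx\in\Z_p^d:\bx\cdot\bu=m\}$. If $p\nmid2nD_m$, then $\sigma_p\ge1-2p^{-3/2}$ by \eqref{eq:T2}. Also $\prod_{p\mid nD_m}(1-1/p)\gg1/\log\log Y$. It now suffices to prove that $\sigma_p\ge1-1/p$ for every $p$ when $m$ is regular.

Let $p$ be odd. The radical of $\bu^\perp\subset\mathbb F_p^d$ has dimension at most $1$, so $\bu^\perp$ contains a non-degenerate subspace $V$ of dimension $3$. The hyperplane $\bx\cdot\bu=m$ in $\mathbb F_p^d$ is a union of $p^{d-4}$ cosets $\bx_0+V$ with $\bx_0\perp V$. On each coset the equation $F=0$ reads $|\by|^2=N-|\bx_0|^2$, which has at least $p^2-p$ non-zero solutions $\by\in V$. These solutions are non-singular on the hyperplane. Hensel's lemma gives $\sigma_p\ge1-1/p$.

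Now let $p=2$. Choose four coordinates at which $\bu$ has the following parities: two odd and two even if $2\le a(\bu)\le d-2$, all odd if $a(\bu)\ge d-1$, and all even if $a(\bu)=1$. Their indicator vector has even inner product with $\bu$. After changing it by an element of $2\Z_2$ in a coordinate where $\bu$ is odd, we obtain $\bv\in\Z_2^d$ with $\bv\cdot\bu=0$ and $4\mid|\bv|^2$.

Write $\mathbf 1=(1,\dots,1)$. We claim that the congruences
\[ \bx\cdot\bu\equiv m,\qquad\bx\cdot\mathbf 1\equiv N,\qquad\bx\cdot\bv\equiv1\pmod2 \]
are consistent. The first two are consistent because $m$ is admissible. Modulo $2$, the vector $\bv$ lies outside the span of $\bu$ and $\mathbf 1$, with two exceptions when $d=5$. These are $\bv\equiv\bu$ for $a(\bu)=4$, and $\bv\equiv\bu+\mathbf 1$ for $a(\bu)=1$. In both, the regularity of $m$ makes the third congruence a consequence of the first two. This proves the claim.

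The congruences therefore define a set $\Omega$ with $\mu_2(\Omega)\ge1/4$, and $\Omega$ is invariant under translation by $\Z_2\bv$. For $\bx\in\Omega$, the map
\[ t\longmapsto F(\bx+t\bv)/2=F(\bx)/2+t\,\bx\cdot\bv+t^2|\bv|^2/2 \]
is an isometry of $\Z_2$, since its linear coefficient is odd and its quadratic coefficient is even. So $2^l\mid F$ on a proportion $2^{1-l}$ of $\Omega$, and $\sigma_2\ge1/2$.
\end{proof}

We turn to the integrals. On the hyperplane $\bx\cdot\bu=m$, write $\bx=m\bu/n+Y\zeta$ with $\zeta\perp\bu$, and put $W_m(\zeta)=W(\bx)$. Then
\[ F(\bx)/Y^2=|\zeta|^2-D_m/(nY^2). \]
Write also $\bz=m_0\bu/n+Y\zeta_0$, so that $|\zeta_0|=r_{m_0}\ge5\eps$. By \eqref{eq:supp}, only $O(Y^\delta)$ of the functions $W_m$ are not identically zero, and each is supported in $|\zeta-\zeta_0|\le2\eps$. For these $m$ we have $D_m/(nY^2)\ge9\eps^2-4\eps^2>0$, so Lemma \ref{lem:series} applies.

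The coordinate $t=(\bx-\bz)\cdot\xi$ is an affine function of $\zeta$ whose gradient has length $Y|\bu^\perp|/|\bu|\le4Y^\delta$. The coordinate $\by$ is affine in $\zeta$ with bounded gradient. Hence the derivatives of $W_m$ of order $i$ are $O_i(Y^{i\delta})$, and $\|\widehat{W_m}\|_{L^1}\ll Y^{(d-1)\delta}$. From \eqref{eq:disp} and the trivial bound we get
\[ G_m(b)\ll|\bu|^{-1}Y^{(d-1)(1+\delta)}(1+|b|)^{-2}. \]
Apply Lemma \ref{lem:complete} to each term of \eqref{eq:layers}, and evaluate $\int G_m(b)\dd b$ by Fourier inversion. Since $d\delta-1/6<-1/10$, the result is
\begin{equation}\label{eq:main}
\sum_{j\in\Z}U(j\bu)=Y^{d-3}\sum_m\frac{\mathfrak S_m}{2|\bu|r_m}\int_{|\zeta|=r_m}W_m(\zeta)\dd\sigma(\zeta)+O(Y^{d-3-1/10}).
\end{equation}

All terms of this sum are non-negative. We keep those with
\[ m=m_0-2i,\qquad0\le i\le\eps|\bu|r_{m_0}/20. \]
These integers $m$ are regular, and there are at least $\eps|\bu|r_{m_0}/20$ of them. As $|\bu^\perp|\le4Y^{\delta-1}$ and $m_0=\bz\cdot\bu>0$, we have $|\bu|Y^2/2\le m_0\le|\bu|Y^2$. Also $r_{m_0}\le Y$. Thus $0<m\le m_0$, and
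\[ 0\le r_m-r_{m_0}\le\frac{m_0^2-m^2}{2r_{m_0}nY^2}\le\frac{2i}{|\bu|r_{m_0}}\le\frac\eps{10}. \]
The points with $|\zeta|=r_m$ and $|\zeta-\zeta_0|\le\eps/4$ therefore form a set of measure $\gg1$. They correspond to points $\bx\in\Sp$ with $|\bx-\bz|\le\eps Y/4+2i/|\bu|\le\eps Y/2$, at which $W=1$ by \eqref{eq:one}. By Lemma \ref{lem:series}, each retained term is $\gg(|\bu|r_{m_0}\log\log Y)^{-1}$. Summing these terms gives \eqref{eq:goal}, and Proposition \ref{prop:count} is proved.

\section{Completion of the Proofs}\label{sec:end}

We first restate Proposition \ref{prop:count} for an arbitrary point of the sphere.

\begin{lemma}\label{lem:dich}
Let $N$ be large in terms of $d$ and $\eps$, and let $\bz\in\Sp$ satisfy $\dist(\bz,E_N)>2\eps Y$. Then there is a primitive $\bu$ with the following property. Put $s=|\bz-\bz_\bu|/Y$. For every regular $m\le|\bu|Y^2$ with $s_m\ge6\eps$ and $|s-s_m|\le5/2$, one has
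\[ \dist(\bz,E_N)\le(|s-s_m|+3\eps)Y. \]
In particular, if $k(\bu)\le|\bu|$, then
\begin{equation}\label{eq:crude}
\dist(\bz,E_N)\le\big((2k(\bu)/|\bu|)^{1/2}+9\eps\big)Y.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:count} and \eqref{eq:supp}, condition (I) fails at $\bz$. So there is a primitive $\bu$ with $\|\bu\|_\bz\le Y^\delta$ and $\bu\cdot\bz\ge0$. It follows that $s\le2Y^\delta$, and hence $m>0$.

The points of $\Sp$ at distance $sY$ from the pole make an angle $2\arcsin(s/(2Y))$ with it. Moving from $\bz$ along a great circle through the pole, we therefore reach a point $\bz'\in\mathcal L(\bu,m)$ with
\[ |\bz-\bz'|=|s-s_m|Y+O(1)\le3Y. \]
The unit vectors in the directions of $\bz$ and $\bz'$ differ by at most $3/Y$, so $\|\bu\|_{\bz'}\le4Y^\delta$. By \eqref{eq:rm} we have $r_m\ge5\eps$. Thus (II) holds at $\bz'$, and $\dist(\bz',E_N)\le2\eps Y$. This proves the first assertion.

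By \eqref{eq:sm}, the numbers $s_m^2$ with $m$ regular form a progression of difference $2k(\bu)/|\bu|$, whose first term is less than this difference. Let $s_m$ be the least of these values that is at least $\max\{s,6\eps\}$. Then $0\le s_m-s\le6\eps+(2k(\bu)/|\bu|)^{1/2}$, which gives \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Choose $\eps$ with $\sqrt2+9\eps<c$. It suffices to consider $\bz$ and $\bu$ as in Lemma \ref{lem:dich}. If $k(\bu)\le|\bu|$, the result follows from \eqref{eq:crude}. Otherwise $k(\bu)=2$ and $|\bu|^2\le3$, which forces $d=5$ and $|\bu|=1$. By symmetry we may take $\bu=(1,0,0,0,0)$.

If $s\ge\sqrt2$, choose a regular $m$ with $s^2\le s_m^2\le s^2+4$. Then $s_m-s\le\sqrt6-\sqrt2<\sqrt2$, and Lemma \ref{lem:dich} gives the result.

If $s<\sqrt2$, write $\bz=(z_1,\bz')$ and $m=\lfloor\sqrt N\rfloor$. Then $|z_1-m|\le1$ and $|\bz'|^2\le2Y^2$. By Lagrange's theorem there is $\bx'\in\Z^4$ with $|\bx'|^2=N-m^2\le2Y^2$. The mean of $(\bx'\cdot\bz')^2$ over all signed permutations of the coordinates of $\bx'$ is $|\bx'|^2|\bz'|^2/4$. We may therefore assume that $\bx'\cdot\bz'\ge|\bx'||\bz'|/2$, and then
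\[ |\bx'-\bz'|^2\le|\bx'|^2+|\bz'|^2-|\bx'||\bz'|\le\max\{|\bx'|^2,|\bz'|^2\}\le2Y^2. \]
The point $(m,\bx')\in E_N$ is thus within $\sqrt2Y+1$ of $\bz$.
\end{proof}

For Theorem \ref{thm:exact} we must also deal with layers that are too small for Proposition \ref{prop:count}.

\begin{lemma}\label{lem:small}
Let $d\ge6$ and let $\bu$ be primitive. There is a constant $C(\bu)$ such that $\mathcal L(\bu,m)$ meets $E_N$ whenever $m$ is admissible and $D_m>C(\bu)$.
\end{lemma}

\begin{proof}
Translation by $j\bu$, with $j\in\Z$, is a bijection from the integer solutions of $|\bx|^2=N$, $\bx\cdot\bu=m$ to those of the same system with
\[ N'=N+2jm+j^2n,\qquad m'=m+jn. \]
This substitution preserves both $D=nN-m^2$ and the parity of $N-m$. We may therefore assume that $D\le m<D+n$. As $D\to\infty$ we then have $Y^2\sim D/|\bu|$ and $r_m^2\to1/|\bu|$.

Take any $\bz\in\mathcal L(\bu,m)$, and put $\eps=1/(20|\bu|)$. For large $D$ we have $r_m\ge5\eps$ and $\|\bu\|_\bz=|\bu|\max\{1,r_m\}\le2|\bu|$. Proposition \ref{prop:count} supplies a point $\bx\in E_N$ in the support of $W$. By \eqref{eq:supp} it satisfies $|\bx\cdot\bu-m|<1$, so it lies on the required layer.
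\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $C$ be the largest of the constants $C(\bu)$ with $|\bu|<16$, and let $N\notin\mathcal E$ be large. By Lemma \ref{lem:lower}, the asymptotic formula will follow if we show that
\[ \dist(\bz,E_N)\le(\Phi_d(N)+12\eps)Y \]
for $\bz$ and $\bu$ as in Lemma \ref{lem:dich}. If $|\bu|\ge16$, this follows from \eqref{eq:crude}, since $\Phi_d(N)\ge1/2$. If $|\bu|<16$, then \eqref{eq:gap} provides an admissible, hence regular, $m$ with $|s-s_m|\le\Phi_d(N)\le\sqrt2$. When $s_m\ge6\eps$ we apply Lemma \ref{lem:dich}. When $s_m<6\eps$, we note that $D_m>C$ because $N\notin\mathcal E$. By Lemma \ref{lem:small}, the layer contains a point of $E_N$, whose distance from $\bz$ is at most $(s+s_m)Y\le(|s-s_m|+12\eps)Y$.

It remains to find the limit points. They lie in $[1/2,\sqrt2]$ by Theorems \ref{thm:pos} and \ref{thm:neg}. Fix $1/8\le\tau<1$, and let $\ell$ run over the squarefree integers below $256$. The numbers $\sqrt\ell$ are linearly independent over $\mathbb Q$, and $\beta\sqrt N$ is equidistributed modulo $1$ for every $\beta\ne0$. By Weyl's criterion, the vectors $(\sqrt{\ell N}/2)_\ell$ are equidistributed modulo $1$ as $N$ runs over the even integers. Since $\mathcal E$ has density zero, there is a sequence of even $N\notin\mathcal E$ along which $\sqrt{\ell N}\to\tau\sqrt\ell\pmod2$ for every $\ell$.

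Along this sequence, $t_\bu\to\tau|\bu|/\kappa\pmod1$ for every primitive $\bu$ with $|\bu|<16$. Note that $\tau|\bu|/\kappa\ge1/8$. If $\tau|\bu|/\kappa<1$, then \eqref{eq:g} gives $\phi_\bu(N)\to\sqrt{2\tau}$, and this case includes $|\bu|=1$. Otherwise $\phi_\bu(N)\le(2\kappa/|\bu|)^{1/2}\le\sqrt{2\tau}$. Hence $\rho_d(N)/Y\to\sqrt{2\tau}$. The set of limit points is closed, so it is all of $[1/2,\sqrt2]$.
\end{proof}

The same argument applies to $N\in\mathcal E$. For $|\bu|<16$ and large $N$, Lemma \ref{lem:small} shows that the only admissible layer near the pole which can miss $E_N$ is the nearest one. When it does, we discard it. This replaces $t_\bu$ by $t_\bu+1$ in \eqref{eq:gap}, and hence in the definition of $\phi_\bu(N)$. With this change, the formula $\rho_d(N)\sim\Phi_d(N)N^{1/4}$ holds for $d\ge6$ as $N\to\infty$ through all integers.

\end{document}
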